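\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\numberedpar}{\par\refstepcounter{equation}\medskip\noindent{\bf\theequation. }}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\M}{\operatorname{M}}
\newcommand{\Mn}{\M_n}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\PGLn}{\operatorname{PGL}_n}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\sd}{\operatorname{sd}}
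\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\bbA}{{\mathbb A}}
\newcommand{\bbG}{{\mathbb G}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\Kb}{{\overline K}}
\newcommand{\inv}{^{-1}}

\begin{document}

\title[Group actions on central simple algebras]
{Group actions on central simple algebras:\\ minimal splitting fields and invariant subfields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reichstein and Vonessen posed three questions about a group acting on a central simple algebra $A$, concerning fixed elements, invariant maximal subfields and equivariant splitting fields. They gave partial answers for geometric actions in characteristic zero. We treat arbitrary actions in any characteristic, in terms of an algebraic group $H$ of inner automorphisms of $A$. The least transcendence degree of an equivariant splitting field is $\dim H$ or $\dim H+1$, and we determine which whenever the center is a function field over an algebraically closed field of invariants. We describe the fixed algebra, give a necessary and sufficient condition for an invariant maximal \'etale subalgebra to exist, and find the range of dimensions in which this condition reduces to finite data. Finally, in characteristic zero, an action of an algebraic group on a division algebra is geometric, or algebraic, as soon as the action on the center is.
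\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A$ be a central simple algebra of degree $n$ with center $K$, let a group $G$ act on $A$ by ring automorphisms, and set $F=K^G$. A {\em $G$-splitting field} for $A$ is a field extension $L/K$, together with an extension of the $G$-action from $K$ to $L$, such that the $L$-algebra $A\otimes_KL$ is equivariantly isomorphic to $\Mn(L)$ with the entrywise action. This paper is about three questions raised by Reichstein and Vonessen in \cite{rv1}.
\begin{itemize}
\item[(a)] How large is the fixed algebra $A^G$?
\item[(b)] When is some maximal \'etale subalgebra of $A$ invariant under $G$?
\item[(c)] What is the least transcendence degree over $K$ of a $G$-splitting field? We denote this number by $\sd(A,G)$.
\end{itemize}

The results of \cite{rv1} concern {\em geometric} actions. Here $G$ is a linear algebraic group over an algebraically closed field $k$ of characteristic zero, and $A$ is the algebra of $\PGLn$-equivariant rational maps $X\dasharrow\Mn$ on an irreducible $G\times\PGLn$-variety $X$, the {\em associated variety}. For $x\in X$ in general position, let $S_x$ be the image of $\Stab_{G\times\PGLn}(x)$ in $\PGLn$. The following is known about geometric actions.

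The algebra $A^G$ is central simple of degree $n$ exactly when $S_x=1$ \cite[Theorem 1.4]{rv1}. If the groups $S_x$ are conjugate to one another, then $A^G$ is a form of $\Mn^{S_x}$ \cite[Theorem 1.1]{rv3}. An invariant maximal \'etale subalgebra can exist only if $S_x$ normalizes a maximal torus, but this condition does not suffice \cite[Theorem 1.5, Proposition 15.3]{rv1}. As for (c), one has $\sd(A,G)\le n^2-1$, and for connected $G$ also $\sd(A,G)\le\dim\Stab_{G\times\PGLn}(x)$ \cite[Theorem 1.7, Proposition 11.1]{rv1}. Matching lower bounds, for function fields of $G$-varieties, are known for tori and for certain actions on universal division algebras; see \cite{vonessen} and \cite[Sections 11 and 13]{rv1}.

We will make no assumptions on $G$, on the action or on $K$. The role of $S_x$ is taken over by the following group. Write $\Aut(A)$ for the algebraic $K$-group of $K$-algebra automorphisms of $A$.

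\begin{defn}\label{def.H}
A {\em tensor space} of $A$ is a finite direct sum of tensor powers $A\otimes_K\dots\otimes_KA$. We let $H=H(G)$ be the closed subgroup scheme of $\Aut(A)$ which stabilizes every $G$-invariant $K$-subspace of every tensor space of $A$.
\end{defn}

For a geometric action, $H$ is a form of the generic member of the family $S_x$; see Proposition~\ref{prop.geom}. Question (a) has a short answer.

\begin{thm}\label{thm.fixed}
Multiplication is an isomorphism $A^G\otimes_FK\simeq A^H$. In particular, $A^G$ is central simple of degree $n$ if and only if $H=1$. If $F$ is infinite, then $A^G$ has an element with $n$ distinct eigenvalues if and only if $H_\Kb$ lies in a torus.
\end{thm}

For question (b), define a {\em type} to be an $H$-invariant maximal \'etale subalgebra of $A_\Kb$, up to conjugation by units of $A^H_\Kb$. We will see in Section~\ref{sect.etale} that there are finitely many types, that the absolute Galois group $\Gamma$ of $F$ permutes them, and that each $\Gamma$-fixed type determines a group extension \eqref{e.ext} of $\Gamma$.

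\begin{thm}\label{thm.etale}
Consider the following increasingly strong conditions.
\begin{itemize}
\item[\upshape(i)] There is a type, i.e., $H_\Kb$ normalizes a maximal torus.
\item[\upshape(ii)] There is a $\Gamma$-fixed type.
\item[\upshape(iii)] There is a $\Gamma$-fixed type whose extension \eqref{e.ext} splits.
\end{itemize}

\smallskip
{\upshape(a)} $A$ has a $G$-invariant maximal \'etale subalgebra if and only if {\upshape(iii)} holds.

\smallskip
{\upshape(b)} If $F$ is separably closed, {\upshape(i)} is sufficient. Condition {\upshape(ii)} is sufficient if $F$ is a $C_1$-field, if $A^G=F$, or if $A$ is a division algebra of prime degree different from the characteristic.

\smallskip
{\upshape(c)} Thus for geometric actions {\upshape(i)} is sufficient if $\trdeg_kF=0$, and {\upshape(ii)} is sufficient if $\trdeg_kF\le1$. Neither bound can be raised, even for division algebras.
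\end{thm}

Our main result answers question (c). The minimum is taken over all $G$-splitting fields, with no regularity condition on the action.

\begin{thm}\label{thm.split}
{\upshape(a)} For every action, $\dim H\le\sd(A,G)\le\dim H+1$.

\smallskip
{\upshape(b)} Suppose $K$ is finitely generated over an algebraically closed field $k\subseteq F$. Then $\sd(A,G)=\dim H+1$ if and only if $F=k$ and $H(G')\ne H$ for some subgroup $G'$ of finite index in $G$.

\smallskip
{\upshape(c)} For a geometric action and $x\in X$ in general position,
\[
\sd(A,G)=\begin{cases}
\dim S_x+1&\text{if $F=k$ and the orbit $Gx$ is disconnected,}\\
\dim S_x&\text{otherwise.}
\end{cases}
\]
The minimum is attained by the function field of a closed irreducible $G$-invariant subvariety $X_0$ of $X$.
\end{thm}

For connected $G$ this reads
\[\sd(A,G)=\dim\Stab_{G\times\PGLn}(x)-\dim\Stab_G(x)\,.\]
If the action is {\em algebraic} (see \ref{par.alg}), then $X$, and hence $X_0$, can be taken to be affine. So the affine conclusion of \cite[Theorem 1.7]{rv1} holds with the optimal transcendence degree.

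Our last theorem shows that for division algebras the hypothesis of \cite{rv1} is a condition on the center alone. It also settles the question, studied in \cite[Section 8]{rv1}, of which geometric actions are algebraic, by reducing it to the commutative case.

\begin{thm}\label{thm.auto}
Let $K$ be finitely generated over an algebraically closed field $k$ of characteristic zero. Let a linear algebraic $k$-group $G$ act on $A$, as an abstract group, by $k$-algebra automorphisms.

\smallskip
{\upshape(a)} If $A$ is a division algebra and the action on $K$ is geometric, then the action on $A$ is geometric.

\smallskip
{\upshape(b)} A geometric action on $A$ is algebraic if and only if the action on $K$ is algebraic.
\end{thm}

Part (a) fails for every $A$ which is not a division algebra (Remark~\ref{rem.wild}). When $G$ acts trivially on $K$ it follows from \cite[Theorem A.1]{rv1}, which we use in the proof.

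Definition~\ref{def.H} is modeled on the generic Galois group of Katz \cite{katz}; see Andr\'e \cite{andre} for difference equations. Section~\ref{sect.Y} and Theorem~\ref{thm.fixed} adapt Picard--Vessiot theory \cite{ps,am} to our situation, with direct proofs. For algebras with a derivation, splitting by Picard--Vessiot extensions is due to Juan and Magid \cite{jm}, and Michel and Srinivasan \cite{ms} found the smallest splitting field without new constants, when the constants are algebraically closed. For group actions a Picard--Vessiot ring may have zero divisors, and then it yields no field. Theorem~\ref{thm.split} measures the cost of this. The extension \eqref{e.ext} is an instance of Springer's obstruction \cite{springer}.

\section{Preliminaries}

\numberedpar \emph{Conventions.}
We write $\Pi$ for $\PGLn$ over $F$. We fix an algebraic closure $\Kb$ of $K$, let $F_s\subseteq\overline F\subseteq\Kb$ be the separable and algebraic closures of $F$, and set $\Gamma=\Gal(F_s/F)$. Stabilizers and fixed points of algebraic groups are taken in the sense of schemes. A {\em homogeneous $\Pi$-variety} is an $F$-variety with $\Pi$-action which over $\overline F$ is a quotient of $\Pi$ by a closed subgroup scheme. It is smooth and geometrically irreducible. Irreducible schemes are nonempty.

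\begin{lem}\label{lem.descent}
If $V$ is an $F$-vector space, every $G$-invariant $K$-subspace of $V\otimes_FK$ is spanned by elements of $V$. If $Z$ is an $F$-scheme, every $G$-invariant closed subscheme of $Z_K$ is defined over $F$.
\end{lem}

\begin{proof}
The first statement is in \cite[V, \S10, no.~4]{bourbaki}. For the second, apply the first to ideals on affine open subsets of $Z$.
\end{proof}

\numberedpar\label{par.P} \emph{The torsor of $A$.}
Let $P=\Spec R$ be the $K$-variety whose points in a commutative $K$-algebra $C$ are the $K$-algebra homomorphisms $A\to\Mn(C)$, or equivalently, the isomorphisms $A\otimes_KC\to\Mn(C)$. It is a torsor under $\Pi_K$ and under $\Aut(A)$. The $K$-algebra $R$ is generated by the matrix entries of the universal homomorphism $\iota\colon A\to\Mn(R)$. The action of $G$ on $K$ extends uniquely to $R$ so that $\iota$ is equivariant. Thus $G$ acts on the $F$-scheme $P$, commuting with $\Pi$.

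By a {\em covariant} we mean a $\Pi$-equivariant $F$-morphism from $P$ to a separated $\Pi$-scheme of finite type over $F$. Descent along $P\to\Spec K$ gives the following identifications, which respect the actions of $G$ and of $\Aut(A)$.
\begin{itemize}
\item Elements of $A$ are covariants $P\to\Mn$.
\item Maximal \'etale subalgebras of $A$ are covariants $P\to\cT$. Here $\cT$ is the variety of maximal \'etale subalgebras of $\Mn$, the quotient of $\Pi$ by the normalizer of the diagonal torus.
\item Subspaces of a tensor space of $A$ are covariants $P\to\Gr(V)$, where $\Gr(V)$ is the Grassmannian of all subspaces of the corresponding tensor space $V$ of $\Mn$.
\end{itemize}

\numberedpar\label{par.alg} \emph{Geometric and algebraic actions.}
For a geometric action, a dense $\PGLn$-invariant open subset of $X$ is a torsor over a model of $K$, with generic fiber $P$. In particular, $k(X)=K(P)$. An action on a field is geometric if it comes from a regular action on some model; this is the case $n=1$.

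An action of an algebraic $k$-group on a $k$-algebra is {\em regular} if the algebra is a union of finite-dimensional rational $G$-modules. The action on $A$ is {\em algebraic} if $A$ is the localization of a $G$-invariant subalgebra with regular action at a $G$-invariant multiplicative set of central elements. An algebraic action is geometric and has an affine associated variety \cite[Theorem 5.3]{rv1}.

\numberedpar \emph{Hilbert irreducibility.}
A finitely generated transcendental extension of any field is Hilbertian \cite[Chapter 13]{fj}. We use this as follows.

\begin{lem}\label{lem.hilbert}
Let $Z$ be an integral scheme of finite type over a Hilbertian field $F_0$, and let $Z\to\bbA^d_{F_0}$ be a dominant morphism. Then the fiber over some $v\in F_0^d$ is irreducible.
\end{lem}

\begin{proof}
Let $F_1$ be the separable closure of $F_0(\bbA^d)$ in $F_0(Z)$. There are dense open subsets $Z'\subseteq Z$ and $V\subseteq\bbA^d$ and a factorization $Z'\to V'\to V$, where $V'\to V$ is finite \'etale and $V'$ has function field $F_1$. The generic fiber of $Z'\to V'$ is geometrically irreducible. After shrinking $V$, all its fibers are irreducible, and $Z'$ is dense in every fiber of $Z$ over $V$ \cite[4.5.9, 9.7.7, 9.5.3]{ega}. By the Hilbert property, some $v\in V(F_0)$ has only one point of $V'$ above it.
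\end{proof}

\section{The associated homogeneous variety}\label{sect.Y}

\begin{prop}\label{prop.Y}
There are a homogeneous $\Pi$-variety $Y$ over $F$ and a $G$-invariant covariant $f\colon P\to Y$ with the following properties.
\begin{itemize}
\item[\upshape(a)] The induced map $P\to Y_K$ is an $H$-torsor.
\item[\upshape(b)] Every $G$-invariant covariant $P\to Z$ is the composition of $f$ with a unique $\Pi$-equivariant morphism $Y\to Z$.
\item[\upshape(c)] Every $G$-invariant closed subscheme of $P$ is of the form $f\inv(C)$ for a closed subscheme $C$ of $Y$.
\end{itemize}
\end{prop}

\begin{proof}
Let $u\colon P\to Z$ be a $G$-invariant covariant, and let $H_u$ be its stabilizer in $\Aut(A)$. Over $\Kb$, a point $p\in P(\Kb)$ identifies $P$ with $\Pi$, the map $u$ with the orbit map of $u(p)$, and $H_u$ with the stabilizer of $u(p)$. Hence $u$ induces an immersion $P/H_u\to Z_K$, whose image is a smooth locally closed $G$-invariant subscheme. Apply Lemma~\ref{lem.descent} to its closure and its boundary, both with the reduced structure. We find that the image is $(Y_u)_K$ for a locally closed subscheme $Y_u\subseteq Z$. This subscheme is $\Pi$-invariant and homogeneous, since both properties can be checked over $\Kb$.

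Choose $f$ among the $G$-invariant covariants so that $H_f$ is minimal, and set $Y=Y_f$. For any $u$ as above, $H_{(f,u)}=H_f\cap H_u$ equals $H_f$ by minimality. The projection $Y_{(f,u)}\to Y$ is therefore an isomorphism over $K$, and so over $F$. Its inverse, followed by the projection to $Z$, gives the factorization in (b). It is unique because $f$ is faithfully flat.

For (a) we must show that $H_f=H$. Applying (b) to Grassmannians gives $H_f\subseteq H$. Conversely, $Y$ has a point over a finite separable extension $F'/F$. The representation $\Mn$ of $\Pi$ is faithful and self-dual, so every representation is a subquotient of a tensor space. By Chevalley's theorem, the stabilizer of our point is thus the stabilizer of a subspace of $V_{F'}$, for some tensor space $V$ of $\Mn$. This gives an equivariant immersion $Y_{F'}\to\Gr(V_{F'})$. Viewing $F'$-subspaces as $F$-subspaces, we obtain an equivariant monomorphism $Y\to\Gr(V^{\oplus[F':F]})$. Its composition with $f$ is a $G$-invariant subspace of a tensor space of $A$, with stabilizer $H_f$. Hence $H\subseteq H_f$.

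(c) The entries of $\iota$ define a surjection from the tensor algebra of $A^{\oplus n^2}$ onto $R$, which is equivariant for both $G$ and $\Aut(A)$. Let $I$ be a $G$-invariant ideal of $R$. For each $d$, the preimage of $I$ in the part of degree $\le d$ is a $G$-invariant subspace of a tensor space, and so is $H$-invariant. Thus $I$ is $H$-invariant. By (a) and flat descent, the subscheme defined by $I$ is the preimage of a unique closed subscheme of $Y_K$. By uniqueness the latter is $G$-invariant, and Lemma~\ref{lem.descent} applies.
\end{proof}

\numberedpar\label{par.S} \emph{The group $S$.}
Fix $y\in Y(F_s)$, and let $S\subseteq\Pi_{F_s}$ be its stabilizer. A point of $P(\Kb)$ above $y$ is an isomorphism $A_\Kb\simeq\Mn(\Kb)$ which carries $H_\Kb$ to $S_\Kb$.

\begin{prop}\label{prop.geom}
For a geometric action, $Y$ is the open $\Pi$-orbit in the generic fiber of $X/G\dasharrow X/(G\times\PGLn)$. In particular, for $x\in X$ in general position, $H_\Kb$ and $S_x$ have the same dimension and the same number of components.
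\end{prop}

\begin{proof}
By Rosenlicht's theorem \cite[Theorem 4.4]{pv}, for a suitable model of the rational quotient $X/G$ this generic fiber is a homogeneous $\Pi$-variety $Y'$ over $F$. Its function field is $K(P)^G$. The rational map $P\dasharrow Y'$ is $\Pi$-equivariant, hence regular, so it factors through a map $Y\to Y'$. Since $F(Y)\subseteq K(P)^G$, this map is birational. By homogeneity it is an isomorphism.

Thus $H$ is a form of the stabilizer of the generic point of $X/G$. For $x$ in general position, $S_x$ is the stabilizer of the image of $x$ in $X/G$ \cite[Lemma 2.3]{rv2}. The last assertion follows, because the dimension and the number of geometric components of the fibers of a morphism are generically constant.
\end{proof}

\section{Proof of Theorem~\ref{thm.fixed}}

By \ref{par.P} and Proposition~\ref{prop.Y}(b),
\[A^G=\Mor_\Pi(Y,\Mn)=(F[Y]\otimes_F\Mn)^\Pi\,.\]
Global functions and invariants both commute with extension of the base field. Since $Y_K=P/H$, we obtain
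\[A^G\otimes_FK=\Mor_{\Pi_K}(P/H,\Mn)=A^H\,.\]
In particular $\dim_FA^G\le n^2$. Hence $A^G$ is central simple of degree $n$ if and only if $A^H=A$, that is, $H=1$.

If $F$ is infinite, then $A^G$ is Zariski dense in $A^H_\Kb$. So one of these algebras has an element with distinct eigenvalues if and only if the other does. The stabilizers of such elements of $A_\Kb$ are precisely the maximal tori of $\Aut(A)_\Kb$. \qed

\section{Proof of Theorem~\ref{thm.etale}}\label{sect.etale}

Evaluation at the point $y$ of \ref{par.S} gives identifications
\[
B:=\Mor_\Pi(Y_{F_s},\Mn)=\Mn(F_s)^S,\qquad
\cE:=\Mor_\Pi(Y_{F_s},\cT_{F_s})=\cT^S(F_s)\,.
\]
We let $\Gamma$ act on $B$ and $\cE$ by Galois conjugation of morphisms. Then $B=A^G\otimes_FF_s$, and by Proposition~\ref{prop.Y}(b),
\begin{equation}\label{e.fixed}
\cE^\Gamma=\{\text{$G$-invariant maximal \'etale subalgebras of $A$}\}\,.
\end{equation}
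The group $B^\times$ acts by conjugation, so $B^\times\rtimes\Gamma$ acts on both $B$ and $\cE$.

\begin{lem}\label{lem.types}
The scheme $\cT^S$ is smooth. Its connected components correspond bijectively to the $B^\times$-orbits in $\cE$, and also to the types.
\end{lem}

\begin{proof}
First work over $\Kb$, and let $E$ be a point of $\cT^S$. The tangent space to $\cT^S$ at $E$ is $(\Mn/E)^S$. The trace form gives an $S$-invariant decomposition $\Mn=E\oplus E^\perp$, so the map $\Mn^S\to(\Mn/E)^S$ is onto. This map is the differential of the orbit map of the smooth connected group $\GL_1(B)$. Hence $\cT^S$ is smooth, the orbit maps are smooth, and the orbits are open. The orbits are therefore the connected components, and by \ref{par.S} they are the types.

Over $F_s$, each component is geometrically connected and has a point. A smooth surjection is surjective on $F_s$-points, so the $F_s$-points of a component form one $B^\times$-orbit.
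\end{proof}

Thus the set of types is finite and carries an action of $\Gamma$. If the type of $E\in\cE$ is fixed by $\Gamma$, then the stabilizer $\Sigma$ of $E$ in $B^\times\rtimes\Gamma$ fits into an exact sequence
\begin{equation}\label{e.ext}
1\longrightarrow\Stab_{B^\times}(E)\longrightarrow\Sigma\longrightarrow\Gamma\longrightarrow1\,.
\end{equation}
Up to isomorphism it depends only on the type. Here $B^\times$ is discrete, and splittings are required to be continuous. We now prove the theorem.

\smallskip
(a) If $E\in\cE^\Gamma$, then $\gamma\mapsto(1,\gamma)$ splits \eqref{e.ext}. Conversely, a splitting $\gamma\mapsto(b_\gamma,\gamma)$ is a continuous cocycle with values in $(A^G\otimes_FF_s)^\times$. Hilbert's Theorem 90 holds for the unit group of any finite-dimensional algebra, by the Noether--Deuring theorem. So $b_\gamma=b\,\gamma(b)\inv$ for some $b\in B^\times$. Then $b\inv Eb$ is $\Gamma$-fixed, and \eqref{e.fixed} applies.

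\smallskip
(b) If $F=F_s$, then $\Gamma=1$. If $A^G=F$, then $B^\times$ acts trivially on $\cE$, so a fixed type is an element of $\cE^\Gamma$. If $A$ is a division algebra of prime degree different from the characteristic and $A^G\ne F$, then any element of $A^G\setminus F$ generates over $K$ an invariant separable maximal subfield.

Now let $F$ be a $C_1$-field, and suppose the type of $E$ is fixed. Set $E_0=E\cap B$, an \'etale $F_s$-algebra. In terms of morphisms, $E_0$ consists of those $b\in B$ with $b(y')\in E(y')$ for all $y'\in Y(\overline F)$. Hence its formation commutes with the action of $B^\times\rtimes\Gamma$, and $E_0$ is $\Sigma$-invariant. Since $E$ is its own centralizer, $E_0^\times$ is the kernel of the action of $\Stab_{B^\times}(E)$ on the $n$ primitive idempotents of $E$. Thus $\Sigma/E_0^\times$ is a profinite extension of $\Gamma$ by a finite group. It splits, because $\Gamma$ has cohomological dimension $\le1$ \cite[I.5.9, II.3]{serre}.

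Let $\Sigma'\subseteq\Sigma$ be the preimage of a splitting. It is an extension of $\Gamma$ by $E_0^\times$. It acts on $E_0$ through a continuous semilinear action of $\Gamma$, so $E_0=E_1\otimes_FF_s$ for an \'etale $F$-algebra $E_1$. The class of $\Sigma'$ lies in $H^2(\Gamma,E_0^\times)=\Br(E_1)$, which vanishes since $E_1$ is a product of $C_1$-fields. Hence $\Sigma'$ splits, and so does $\Sigma$.

\smallskip
(c) The first sentence follows from (b) and Tsen's theorem. The second is Proposition~\ref{prop.example}. \qed

\section{Proof of Theorem~\ref{thm.split}}

\begin{lem}\label{lem.sd}
We have $\sd(A,G)=\dim H+\min\dim C$, where $C$ ranges over the closed subschemes of $Y$ such that $f\inv(C)$ is irreducible. The value $\sd(A,G)$ is attained by the residue field of a $G$-invariant prime ideal of $R$.
\end{lem}

\begin{proof}
By the definition of $R$, an equivariant extension $L/K$ is a $G$-splitting field if and only if there is an equivariant $K$-algebra homomorphism $R\to L$. The kernel is a $G$-invariant prime, whose residue field embeds in $L$. Conversely, the residue field of any $G$-invariant prime is a $G$-splitting field. By Proposition~\ref{prop.Y}(c), these primes are the generic points of the irreducible schemes of the form $f\inv(C)$. Such a scheme is an $H$-torsor over $C_K$, so it has dimension $\dim H+\dim C$.
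\end{proof}

This gives the lower bound in (a). It also shows that, over any field, $\sd(A,G)=\dim H$ if and only if the fiber of $f$ over some closed point is irreducible.

If $Y$ is a point, this fiber is $P$, and $\sd(A,G)=\dim H$. For the next two lemmas we may therefore assume that $d=\dim Y\ge1$. Choose a dense affine open subset $U\subseteq Y$ and a finite surjective morphism $q\colon U\to\bbA^d_F$. Set
\[P_U=f\inv(U)\,,\qquad\psi=q\circ f\colon P_U\longrightarrow\bbA^d_F\,.\]
Then $P_U$ is a geometrically irreducible affine $K$-variety and $\psi$ is $G$-invariant. The induced map $\psi_K\colon P_U\to\bbA^d_K$ is surjective, with all fibers of dimension $\dim H$.

\begin{lem}\label{lem.plus0}
If $F$ is Hilbertian and $K/F$ is finitely generated, then $\sd(A,G)=\dim H$.
\end{lem}

\begin{proof}
The ring $K[P_U]$ is a localization of a finitely generated $F$-subalgebra $R_0$ containing the components of $\psi$. By Lemma~\ref{lem.hilbert}, the fiber of $\Spec R_0\to\bbA^d_F$ over some $v\in F^d$ is irreducible. Its localization $\psi\inv(v)$ is nonempty, hence irreducible. The generic point of $\psi\inv(v)$ is $G$-invariant, and its residue field has transcendence degree $\dim H$ over $K$.
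\end{proof}

\begin{lem}\label{lem.plus1}
For every action, $\sd(A,G)\le\dim H+1$.
\end{lem}

\begin{proof}
Suppose $F$ is infinite. By Bertini's irreducibility theorem \cite[6.3, 6.7]{jouanolou}, the preimage under $\psi_K$ of a general line in $\bbA^d_K$ is irreducible. Lines defined over $F$ are Zariski dense among all lines, so we may take one of them. Its preimage is $G$-invariant of dimension $\dim H+1$, and the generic point gives the desired field.

Suppose $F$ is finite. By Lang's theorem we may take the point $y$ of \ref{par.S} in $Y(F)$. Let $Z\subseteq\Pi$ be the open set of those $h$ with $hy\in U$, and define $\psi'\colon Z\to\bbA^d_F$ by $\psi'(h)=q(hy)$. A point of $P(\Kb)$ above $y$ identifies $\psi_K$ with $\psi'$ over $\Kb$. Let $N$ bound the number of irreducible components of the geometric fibers of $\psi'$, and let $F'/F$ be the extension of degree $N!$.

Apply Lemma~\ref{lem.hilbert} to $Z_{F'(t)}\to\bbA^d_{F(t)}$, where $t$ is a variable. We obtain $v\in F(t)^d$ such that the fiber $Z_v$ of $\psi'$ is irreducible over $F'(t)$. The procyclic group $\Gal(\overline F/F)$ permutes the at most $N$ components of $Z_v$ over $\overline F(t)$. Its subgroup $\Gal(\overline F/F')$ permutes them transitively, and also trivially. So $Z_v$ is irreducible over $\overline F(t)$, and hence over the regular extension $\Kb(t)$ of this field.

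It follows that the fiber of $\psi_K$ over the $K(t)$-point $v$ is irreducible. Letting $G$ fix $t$, we obtain an action of $G$ on this fiber, compatible with the map to $P$. The residue field at its generic point is a $G$-splitting field of transcendence degree $\dim H$ over $K(t)$.
\end{proof}

This proves part (a).

\numberedpar \emph{Proof of part (b).}
If $F\ne k$, then $F$ is finitely generated and transcendental over $k$, and Lemma~\ref{lem.plus0} applies. Let $F=k$. The closed fibers of $f$ are permuted transitively by $\Pi(k)$; let $Q=f\inv(y)$ be one of them. By Lemma~\ref{lem.sd}, we must show that $Q$ is irreducible if and only if $H(G')=H$ for all $G'$ of finite index. Note that $H(G')\subseteq H$, and that $K^{G'}=k$ because $K^{G'}$ is algebraic over $K^G$.

Suppose $Q$ is reducible, and let $G'$ be the stabilizer of one component. By Proposition~\ref{prop.Y} for $G'$, this component is $H(G')$-invariant. It is not $H$-invariant, since $Q$ is an $H$-torsor over $K$. So $H(G')\ne H$.

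Suppose $Q$ is irreducible, and let $G'$ have finite index. By Proposition~\ref{prop.Y}(c), $K[Q]$ has no nonzero proper $G$-invariant ideal. In particular it is reduced, hence a domain. Let $f'\colon P\to Y'$ be the covariant attached to $G'$. Since $f$ factors through $f'$, the scheme $Q$ contains a closed fiber $Q'$ of $f'$. The ideal $I$ of $Q'$ in $K[Q]$ has finitely many $G$-translates. Their product is a proper invariant ideal, so it is zero, and $I=0$. Thus the $H(G')$-torsor $Q'$ equals the $H$-torsor $Q$, and $H(G')=H$. \qed

\numberedpar \emph{Proof of part (c).}
We have $\dim H=\dim S_x$ by Proposition~\ref{prop.geom}, so the formula holds if $F\ne k$. If $F=k$, then $G\times\PGLn$ has a dense orbit in $X$. To prove the formula we may replace $X$ by this orbit. Then $Y=X/G$ and $W=X/\PGLn$ are homogeneous, and $Q$ is the generic fiber of $Gx\to W$. Since $W$ is irreducible, the identity component of $G$ is transitive on $W$, so every component of $Gx$ maps onto $W$. Hence $Q$ is irreducible if and only if $Gx$ is connected.

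For any associated variety $X$, the map $P\to X$ of \ref{par.alg} is $G$-equivariant and induces isomorphisms of local rings. Let $X_0$ be the closure in $X$ of the point given by Lemma~\ref{lem.sd}. It has the required properties. \qed

\begin{example}
Let a finite group act geometrically and nontrivially on $A$. Then $\sd(A,G)=1$ if $K=k$. In every other case $A$ has a $G$-splitting field of finite degree over $K$.

The field $k$ in Theorem~\ref{thm.split}(b) cannot be arbitrary. Let $G=\Gal(\mathbb C/\mathbb R)$ act on $A=\mathbb H\otimes_{\mathbb R}\mathbb C$. Then $H=1$ by Theorem~\ref{thm.fixed}. But $\mathbb C$ is not a $G$-splitting field, so $\sd(A,G)=1$.
\end{example}

\section{Proof of Theorem~\ref{thm.auto}}

We keep the hypotheses of the theorem. We will use the following case of \cite[Theorem A.1]{rv1}.

\numberedpar\label{par.inner}
{\em If a connected linear algebraic group acts, as an abstract group, by inner automorphisms on a finite-dimensional division algebra whose center is finitely generated over $k$, then it acts trivially.}

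\medskip
The main step is the case of a one-dimensional group. Let $G$ be $\bbG_a$ or $\bbG_m$, and suppose its action on $K$ is geometric and nontrivial. By Rosenlicht's cross-section theorem \cite[Theorem 10]{rosenlicht}, $K=F(t)$, where $g(t)=t+g$ in the first case and $g(t)=g^rt$, with $r\ge1$, in the second. Set $O=F[t]$ or $O=F[t,t\inv]$, respectively. A {\em lattice} is a finitely generated $O$-submodule of $A$ which spans $A$ over $K$.

The next lemma rests on the fact that $\bbZ^2$ has one end. For related rigidity results on semilinear actions, see \cite{rovinsky,ss}.

\begin{lem}\label{lem.lattice}
$A$ contains a $G$-invariant lattice $\Lambda$ which is an Azumaya $O$-algebra.
\end{lem}

\begin{proof}
Let $\Phi\simeq\bbZ^2$ be the subgroup of $G$ generated by $1,\sqrt2$ in the additive case, and by $2,3$ in the multiplicative case. A nontrivial element of $\Phi$ has no finite orbit in $\overline F$, respectively $\overline F^\times$. So $\Phi$ acts freely on the set of maximal ideals $\mathfrak m$ of $O$. Two lattices have the same localization at almost all $\mathfrak m$. Since no nonempty finite set of maximal ideals is $\Phi$-invariant, there is at most one $\Phi$-invariant lattice.

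To construct one, take any lattice $M$, and consider the $O_{\mathfrak m}$-lattices
\[\varphi_{\mathfrak m}(g)=g\inv(M_{g\mathfrak m})\,,\qquad g\in\Phi\,.\]
Let $J$ be the finite set of maximal ideals at which $M$ differs from $s\inv M$ for one of the two generators $s$ of $\Phi$. Then $\varphi_{\mathfrak m}(sg)=\varphi_{\mathfrak m}(g)$ unless $g\mathfrak m\in J$, and this exception occurs for finitely many $g$. The complement of a square in the grid $\bbZ^2$ is connected. Therefore $\varphi_{\mathfrak m}$ has a constant value $\Lambda_{\mathfrak m}$ outside a finite subset of $\Phi$.

The identity $\varphi_{h\mathfrak m}(g)=h\,\varphi_{\mathfrak m}(gh)$ gives $\Lambda_{h\mathfrak m}=h\Lambda_{\mathfrak m}$. In particular, $\Lambda_{h\mathfrak m}=M_{h\mathfrak m}$ whenever $\varphi_{\mathfrak m}(h)=\Lambda_{\mathfrak m}$. This holds for all $h$ if the orbit of $\mathfrak m$ misses $J$, and for almost all $h$ on each of the finitely many other orbits. So the $\Lambda_{\mathfrak m}$ agree with the $M_{\mathfrak m}$ almost everywhere. They are thus the localizations of a lattice $\Lambda$, which is $\Phi$-invariant.

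The lattices $\Lambda\Lambda$, $\Lambda+O$ and $g\Lambda$, for $g\in G$, are $\Phi$-invariant too, so they equal $\Lambda$. Thus $\Lambda$ is a $G$-invariant order. The set of maximal ideals at which it is not Azumaya is finite and $\Phi$-invariant, hence empty.
\end{proof}

\begin{lem}\label{lem.skew}
Suppose $A$ is a division algebra. Then there is a division algebra $\Delta$, finite-dimensional over $F$, such that, as an $O$-algebra,
\begin{itemize}
\item[\upshape(a)] $\Lambda\simeq\Delta[t]$ if $G=\bbG_a$;
\item[\upshape(b)] $\Lambda$ is a skew Laurent polynomial ring $\Delta[z,z\inv;\theta]$, with $z^e\in\Delta^\times t$ for some $e\ge1$, if $G=\bbG_m$.
\end{itemize}
\end{lem}

\begin{proof}
We first find some $O$-order $\Lambda'$ of the stated form in $A$. The class of $A$ is unramified on $\Spec O$. By Faddeev's exact sequence \cite[6.4.6]{gs}, a class in $\Br(F(t))$ which is unramified on $\bbA^1_F$ comes from $\Br(F)$. In case (a) we get $A\simeq\Delta\otimes_FK$, and we take $\Lambda'=\Delta[t]$.

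In case (b) we first subtract a cyclic algebra with the same residue at $t=0$. We find that $A$ is Brauer equivalent to $Q\otimes_OK$, where
\[Q=A_1\otimes_FF'[u,u\inv;\sigma]\,,\qquad u^e=t\,.\]
Here $A_1$ is central simple over $F$, and $F'/F$ is cyclic of degree $e$ with group $\langle\sigma\rangle$. Grade $Q$ by powers of $u$, and let $\epsilon$ be a primitive idempotent of the simple algebra $Q_0=A_1\otimes_FF'$. Since $u\epsilon u\inv$ is conjugate to $\epsilon$ in $Q_0$, there is $a\in Q_0^\times$ such that $au$ commutes with $\epsilon$. Then $\Lambda'=\epsilon Q\epsilon$ has the stated form, with $\Delta=\epsilon Q_0\epsilon$ and $z=au\epsilon$. As $\Lambda'$ is a domain, $\Lambda'\otimes_OK$ is a division algebra Brauer equivalent to $A$. We identify it with $A$.

In both cases $\Lambda'$ is a principal right ideal domain. So the lattice $\Lambda\Lambda'$ equals $b\Lambda'$ for some $b\in A^\times$, and $b\inv\Lambda b\subseteq\Lambda'$. An Azumaya $O$-order is maximal, so equality holds.
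\end{proof}

\begin{prop}\label{prop.onedim}
Let $G=\bbG_a$ or $\bbG_m$ act on a division algebra $A$. If the action on $K$ is geometric, then the action on $A$ is algebraic.
\end{prop}

\begin{proof}
If $G$ is trivial on $K$, it is trivial on $A$ by \ref{par.inner} and the Skolem--Noether theorem. Otherwise, it suffices to show that $G$ acts regularly on $\Lambda$.

Looking at highest and lowest terms, we see that $\Delta$ is the set of elements of $\Lambda$ which are algebraic over $F$. So $\Delta$ is $G$-invariant. Its center $F_1$ is finite over $F$ and $G$ is divisible, so $G$ is trivial on $F_1$. By \ref{par.inner}, $G$ is trivial on $\Delta$. This finishes the additive case.

In the multiplicative case the units of $\Lambda$ are the nonzero homogeneous elements. Since $g(z^e)=g^rz^e$, we get $g(z)=c_gz$ with $c_g\in\Delta^\times$. Both $z$ and $g(z)$ induce $\theta$ on $\Delta$, so $c_g\in F_1^\times$, and $g\mapsto c_g$ is a homomorphism. The group $F_1^\times/k^\times$ embeds in the free abelian group of divisors on a normal projective model of $F_1$. As $G$ is divisible, $c_g\in k^\times$ for all $g$.

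Now $c_{h^e}=c_h^e=h^r$ for all $h\in k^\times$. Taking $h$ of order $e$ shows that $e$ divides $r$, and then $c_g=g^{r/e}$ for all $g$. So $G$ acts on each $\Delta z^i$ by an algebraic character.
\end{proof}

\numberedpar \emph{Proof of part (a).}
Let $X$ be a $\PGLn$-variety with function field $K(P)$. The action on $P$ gives a homomorphism of abstract groups $\rho\colon G\times\PGLn\to\Bir(X)$. A map $\alpha$ from a variety $V$ to $\Bir(X)$ is called a {\em morphism} if $(v,x)\mapsto\alpha(v)x$ is defined and regular on an open subset of $V\times X$ which meets every $\{v\}\times X$. This property is local on $V$ and is preserved by pointwise products. By Weil's regularization theorem \cite[Theorem 1]{kraft}, which allows disconnected groups, $\rho$ is a regular action on some model of $X$ provided that it is a morphism. Such a model is an associated variety.

The Levi and Bruhat decompositions give closed subgroups $G_1,\dots,G_m$ of $G$, each isomorphic to $\bbG_a$ or $\bbG_m$, such that multiplication identifies $G_1\times\dots\times G_m$ with an open subset $\Omega$ of $G$. By Proposition~\ref{prop.onedim} and \ref{par.alg}, each $G_i$ acts geometrically on $A$, so $\rho$ is a morphism on $G_i$. Hence $\rho$ is a morphism on $\Omega\times\PGLn$ and on each of its translates. These cover $G\times\PGLn$. \qed

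\numberedpar \emph{Proof of part (b).}
If $A$ is a central localization of a subalgebra $A_0$ with regular action, then $K$ is the corresponding localization of $A_0\cap K$.

Conversely, if the action on $K$ is algebraic, then $K=k(W)$ for an affine $G$-variety $W$. Replace $X$ by the $G\times\PGLn$-invariant open subset on which $\pi\colon X\dasharrow W$ is defined and the stabilizers in $\PGLn$ are finite. The generic fiber of $\pi$ contains $P$ as a dense open subset and has no orbits of smaller dimension, so it equals $P$. Hence $\pi$ is a $\PGLn$-torsor over a nonempty open subset of $W$. The largest such subset $U$ is $G$-invariant.

Let $A_0$ be the algebra of $\PGLn$-equivariant morphisms $\pi\inv(U)\to\Mn$. The group $G$ acts regularly on the functions on any $G$-variety, and therefore on $A_0$. On the other hand, $A_0$ is the space of sections of a vector bundle on $U$ with generic fiber $A$. Since $U$ is open in the affine variety $W$, inverting the nonzero elements of $k[W]$ in $A_0$ gives $A$. \qed

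\begin{remark}\label{rem.wild}
Let $A=\M_s(D)$ with $s\ge2$. Let $\chi$ be the projection of $k^\times$ onto a complement of its torsion subgroup, and let $g\in\bbG_m$ act on $A$ by conjugation by $\operatorname{diag}(\chi(g),1,\dots,1)$. This action is trivial on the center. Its kernel is not closed, so it is not geometric.
\end{remark}

\section{An example: two actions without invariant maximal subfields}

We complete the proof of Theorem~\ref{thm.etale}(c), building on the automorphism of order three in \cite[Section 15]{rv1}. Let $k$ be algebraically closed of characteristic zero, and let $\omega\in k$ be a primitive cube root of unity. Let $D$ be the division algebra of fractions of the skew Laurent polynomial ring over $k$ in $x,y,z,w$, where
\[xy=-yx\,,\qquad zw=-wz\,,\]
and the other pairs of variables commute. It has degree $4$ over its center $K=k(x^2,y^2,z^2,w^2)$. The torus $T=\bbG_m^2$ acts by scaling $x$ and $y$. It is normalized by the automorphism
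\[\tau\colon\quad x\mapsto y\,,\quad y\mapsto x\inv y\inv\,,\quad z\mapsto\omega z\,,\quad w\mapsto w\,,\]
which has order three. The group $G=T\rtimes\langle\tau\rangle$ acts algebraically on $D$, and also on the division subalgebra $D'$ generated by $x,y,z$. The latter has degree $2$ over its center $K'=k(x^2,y^2,z)$.

\begin{prop}\label{prop.example}
Neither $D'$ nor $D$ has a $G$-invariant maximal subfield. However,
\begin{itemize}
\item[\upshape(a)] for $D'$ we have $F=k(z^3)$, and condition {\upshape(i)} of Theorem~\ref{thm.etale} holds;
\item[\upshape(b)] for $D$ we have $F=k(z^6,w^2)$, and condition {\upshape(ii)} holds.
\end{itemize}
\end{prop}

\begin{proof}
The fixed fields are found by taking invariants first under $T$ and then under $\tau$. In both cases the stabilizer in general position for the action on the center is the $2$-torsion subgroup $T[2]$. By \cite[Lemma 7.1]{rv1}, the groups $S_x$ are quotients of this stabilizer, so $H$ has order at most $4$ by Proposition~\ref{prop.geom}. Since $T[2]$ acts faithfully and fixes the center, it lies in $H$ by Definition~\ref{def.H}. Hence $H=T[2]$.

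\smallskip
(a) The eigenspaces of $H$ in $D'$ are spanned over $K'$ by $1$, $x$, $y$ and $xy$. So the $H$-invariant maximal subfields are $K'(x)$, $K'(y)$ and $K'(xy)$, and (i) holds. But $\tau$ permutes these three fields cyclically.

\smallskip
(b) Let $D_2$ be the division subalgebra generated by $z$ and $w$. Its center is $K^T$. Then $D^H=D_2\otimes_{K^T}K$ is a quaternion algebra, and the eigenspaces of $H$ in $D$ are $D^Hm$ for $m=1,x,y,xy$.

Consider the $H$-invariant maximal \'etale subalgebras $E$ of $D_\Kb$ with $E^H=\Kb$. For such an $E$, the group $H$ permutes the four primitive idempotents simply transitively. So $E$ is generated by invertible eigenvectors $bx$ and $b'y$ with scalar squares, where $b,b'\in D^H_\Kb\simeq\M_2(\Kb)$. After rescaling, $b^2=b'^2=1$ and $bb'=-b'b$. Conversely, every such pair gives such an $E$. These pairs exist, and they are all conjugate by the Skolem--Noether theorem. Hence exactly one type has $\dim E^H=1$. This dimension is that of the algebra $E_0$ in Section~\ref{sect.etale}, so it is preserved by $\Gamma$. Thus (ii) holds.

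Finally, suppose $E$ is a $G$-invariant maximal subfield of $D$. Then $E=\bigoplus_mU_mm$, where each $U_m$ is a $T$-invariant $K$-subspace of $D_2\otimes_{K^T}K$. By Lemma~\ref{lem.descent}, applied to $T$, each $U_m$ is spanned by elements of $D_2$. As $U_1$ is a subfield of a quaternion algebra, $\dim U_1\le2$, so some other $U_m$ is nonzero. Since $\tau$ permutes the three nontrivial eigenspaces cyclically, $E$ contains $bx$ for some $0\ne b\in D_2$. It then contains $\tau(bx)=\tau(b)y$. These two elements commute, so
\[b\,\tau(b)=-\tau(b)\,b\,.\]
Taking leading terms in the lexicographic order defines a $\tau$-equivariant homomorphism from $D_2^\times$ to the group of monomials $cz^iw^j$, $c\in k^\times$. The leading terms of $b$ and $\tau(b)$ are proportional, so they commute. By the last equation they also anticommute, a contradiction.
\end{proof}

\begin{remark}
By \eqref{e.fixed}, the answer to question (b) depends only on $Y$, and so do conditions (i)--(iii). By \cite[Lemma 5.2]{rv3}, every irreducible $\PGLn$-variety arises as $X/G$ for a geometric action of $G=\PGLn$. In view of Proposition~\ref{prop.geom}, the bounds in Theorem~\ref{thm.etale}(c) are therefore sharp also for actions of connected groups on central simple algebras.
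\end{remark}

\end{document}
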